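\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\stabbing}{\textsc{Stabbing}\xspace}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Stab}{\mathtt{Stab}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}

\title{A simple QPTAS for stabbing rectangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
In the \emph{stabbing} problem, each of $n$ axis-parallel rectangles has to be
crossed from its left edge to its right edge by a horizontal segment, and the
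total length of the segments is to be minimized. Eisenbrand, Gallato, Svensson
and Venzin (2021) showed that a $(1+\epsilon)$-approximation can be computed in
time $n^{O(\log^3(n)/\epsilon^2)}$.

We give a short proof of this theorem, with the better running time
$n^{O(\log^2(n/\epsilon)/\epsilon)}$. It rests on one observation: if the
optimum is large compared to the width of the instance, then a horizontal cut
is cheap, and otherwise some vertical cut meets only few optimal segments. The
proof needs no grid, no rounding and no auxiliary approximation algorithm.
\end{abstract}

\section{Introduction}

An instance of \stabbing is a set $\cR$ of $n$ axis-parallel rectangles in the
plane. A horizontal segment \emph{stabs} a rectangle if it meets both of its
vertical edges. We look for horizontal segments that together stab all of $\cR$
and whose total length is as small as possible. This weighted geometric set
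cover problem is due to Chan et al.~\cite{CDFSW}, who proved that it is NP-hard
and that it can be approximated within a constant factor.

Three approximation schemes are known to us. The first is the quasi-polynomial
time approximation scheme (QPTAS) of Eisenbrand et al.~\cite{EGSV}, with running
time $n^{O(\log^3(n)/\epsilon^2)}$. For each scale of widths, it divides the
instance into strips by a shifted grid, stabs the rectangles on the grid lines
with an $8$-approximation algorithm, chops the strips horizontally with the help
of the same algorithm, and guesses the long optimal segments in each piece.
Khan, Subramanian and Wiese~\cite{KSW} then obtained a PTAS, using a dynamic
program, a hierarchy of shifted grids and again a constant-factor approximation.
Finally, Khan, Subramanian, Widmann and Wiese~\cite{KSWW} extended the QPTAS to
a class of rectilinear polygons and simplified it. They keep the shifted strips
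and the scales, but replace the $8$-approximation by guessing and by an
$O(\log n)$-approximation for set cover.

\subsubsection*{Our contribution}

We reprove the main theorem of~\cite{EGSV} from first principles, in two steps.
\begin{enumerate}[i)]
\item Every instance has a balanced cut along a single axis-parallel line that
  uses $O(k)$ segments and loses a factor of at most $1+1/k$
  (Lemma~\ref{lem:cut}).
\item Trying all cuts recursively, to logarithmic depth, gives a
  $(1+\epsilon)$-approximation in time $n^{O(\log^2(n/\epsilon)/\epsilon)}$
  (Theorem~\ref{thm:main}).
\end{enumerate}
The simplification comes from the vertical cuts. Each of the schemes above
commits to grid lines and is then left with crossing rectangles, which a second
algorithm has to stab at an extra cost. We cut vertically only where few optimal
segments cross, and we guess \emph{all} of these, long or short. Such a cut
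loses nothing and leaves no rectangle behind. As a result, the second algorithm,
the grids and the classification by scale all become unnecessary. We do not
recover the polynomial running time of~\cite{KSW}.

\subsection*{Related work}

The closest works are \cite{EGSV} and~\cite{KSWW}. Charging a horizontal segment
of full width to a large optimum, and enumerating optimal segments when the
optimum is small, are both ideas from~\cite{EGSV}. Balanced horizontal cuts
appear in~\cite{KSWW}, where they balance the cost of an optimal solution inside
a strip. Ours balance the number of rectangles.

Recursing on a guessed cheap balanced cut is the method of Adamaszek and
Wiese~\cite{AW} for independent sets of rectangles, which Mustafa, Raman and
Ray~\cite{MRR} carried over to geometric set cover. Their cuts are polygonal
curves obtained from planar separators, whereas a straight line will do here.
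Cutting a box in its middle third, and bounding the number of crossings by
averaging over the position of the line, are familiar from Arora's first scheme
for Euclidean TSP~\cite{Arora}. Mitchell's guillotine
subdivisions~\cite{Mitchell} are in a similar spirit. No result of these papers
is used below.

\subsection*{Notation and preliminaries}

Rectangles and segments are closed, and we assume $n\ge 2$ and
$0<\epsilon\le 1$. Running times count arithmetic operations and comparisons. We
write $c(s)$ for the length of a segment $s$ and $c(\cS)$ for the total length
of a set $\cS$ of segments. For $\cQ\subseteq\cR$, let $\OPT(\cQ)$ be the least
cost of stabbing $\cQ$, and let $\spn(\cQ)$ be the width of the bounding box of
$\cQ$. Both are $0$ if $\cQ$ is empty.

Call $[x,x']\times\{y\}$ a \emph{candidate} if $x$, $x'$ and $y$ are the
coordinates of a left, a right and a top edge of rectangles in $\cR$,
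respectively. There are at most $n^3$ candidates, and every $\cQ\subseteq\cR$
has an optimal solution made of candidates. Indeed, given a segment, consider
the rectangles that it stabs. Trim it to run from their leftmost to their
rightmost edge, and raise it to their lowest top edge. It still stabs all of
them.

Next, project the rectangles to the $x$-axis and group them by the connected
components of the union of the projections. Any segment can be replaced by its
parts above the individual components, so the optimum is the sum of the optima
of the groups. We may therefore treat each group separately and assume that the
union is one interval. The projection of any solution covers this interval, and
hence
\begin{equation}\label{eq:span}
  \spn(\cR)\le\OPT(\cR).
\end{equation}

\section{A balanced cut along one line}\label{sec:cut}

In this section we show how to split an instance in two at almost no cost. Fix
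an integer $k\ge1$.

\begin{definition}
A \emph{cut} of $\cQ\subseteq\cR$ is a triple $(\cG,\cQ_1,\cQ_2)$, where $\cG$
is a set of at most $3k$ candidates, and the rectangles of $\cQ$ not stabbed by
$\cG$ are partitioned into two sets $\cQ_1,\cQ_2$, possibly empty, that lie
strictly on opposite sides of a horizontal or vertical line.
\end{definition}

Our horizontal cuts will reduce the number of rectangles, and our vertical cuts
will reduce the span. We record both kinds of progress in the quantity
\[
  \Phi(\cQ):=|\cQ|^2\cdot\spn(\cQ).
\]

\begin{lemma}[Balanced cut]\label{lem:cut}
Every non-empty $\cQ\subseteq\cR$ has a cut $(\cG,\cQ_1,\cQ_2)$ such that
\begin{enumerate}[(a)]
\item $c(\cG)+\OPT(\cQ_1)+\OPT(\cQ_2)\le(1+1/k)\cdot\OPT(\cQ)$, and
\item $\Phi(\cQ_1)+\Phi(\cQ_2)\le\frac23\,\Phi(\cQ)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let the bounding box of $\cQ$ project to $[a,a+w]$ on the $x$-axis, and let
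$\cS$ be an optimal solution for $\cQ$ made of candidates.

\medskip\noindent
\emph{Case 1: $c(\cS)\ge kw$.}
Let $y$ be the height of a median top edge of $\cQ$, so that at most $|\cQ|/2$
top edges are strictly below $y$ and at most $|\cQ|/2$ are strictly above. Let
$\cG$ consist of the single candidate $[a,a+w]\times\{y\}$. The rectangles of
$\cQ$ that it does not stab form a set $\cQ_1$ strictly below height $y$ and a
set $\cQ_2$ strictly above.

No segment stabs rectangles of both sets, so
$\OPT(\cQ_1)+\OPT(\cQ_2)\le c(\cS)$. Together with $c(\cG)=w\le c(\cS)/k$, this
gives~(a). Since $|\cQ_i|\le|\cQ|/2$, we have $\Phi(\cQ_i)\le\Phi(\cQ)/4$ for
$i=1,2$, which gives~(b).

\medskip\noindent
\emph{Case 2: $c(\cS)<kw$.}
A vertical line whose $x$-coordinate is uniform in $[a+w/3,\,a+2w/3]$ meets a
segment $s$ with probability at most $3c(s)/w$. In expectation it meets at most
$3c(\cS)/w<3k$ segments of $\cS$. Fix such a line $\ell$ that meets at most $3k$
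of them, and let $\cG$ be the set of these segments. If a rectangle meets
$\ell$, then so does every segment that stabs it. Hence the rectangles of $\cQ$
not stabbed by $\cG$ form a set $\cQ_1$ strictly to the left of $\ell$ and a set
$\cQ_2$ strictly to the right.

Both sets are stabbed by $\cS\setminus\cG$. A segment of $\cS\setminus\cG$
avoids $\ell$, so it cannot stab rectangles of both. Thus
$\OPT(\cQ_1)+\OPT(\cQ_2)\le c(\cS)-c(\cG)$, which gives~(a). Finally,
$\spn(\cQ_i)\le 2w/3$ for $i=1,2$ and $|\cQ_1|^2+|\cQ_2|^2\le|\cQ|^2$, which
gives~(b).
\end{proof}

\section{A QPTAS by recursive cutting}\label{sec:qptas}

We now turn Lemma~\ref{lem:cut} into an approximation scheme.

\begin{theorem}\label{thm:main}
Given an instance $\cR$ of \stabbing and $0<\epsilon\le1$, a solution of cost at
most $(1+\epsilon)\cdot\OPT(\cR)$ can be computed deterministically in time
$n^{O(\log^2(n/\epsilon)/\epsilon)}$.
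\end{theorem}

Since $\log^2(1/\epsilon)=O(1/\epsilon)$, the exponent is
$O(\log^2(n)/\epsilon^2)$ for all $0<\epsilon\le 1$. In particular, the theorem
implies the bound $n^{O(\log^3(n)/\epsilon^2)}$ of~\cite{EGSV}.

The cut of Lemma~\ref{lem:cut} depends on an optimal solution, so the algorithm
tries every cut. For $\cQ\subseteq\cR$ and an integer $d\ge0$, the procedure
$\Stab(\cQ,d)$ is the following.
\begin{itemize}
\item If $d=0$ or $\cQ=\emptyset$, return the top edges of the rectangles in
  $\cQ$.
\item Otherwise, form $\cG\cup\Stab(\cQ_1,d-1)\cup\Stab(\cQ_2,d-1)$ for every
  cut $(\cG,\cQ_1,\cQ_2)$ of $\cQ$, and return the cheapest of these sets.
\end{itemize}
The next two lemmas bound its running time and its cost.

\begin{lemma}\label{lem:time}
For $d\ge1$, the procedure $\Stab(\cQ,d)$ runs in time $n^{O(kd)}$.
\end{lemma}

\begin{proof}
There are $n^{O(k)}$ choices for $\cG$. Given $\cG$, the rectangles to the left
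of or below the line form a prefix of the unstabbed rectangles, sorted by left
edge or by top edge, respectively. So all cuts can be listed in time $n^{O(k)}$,
and the recursion tree has degree $n^{O(k)}$ and depth at most $d$.
\end{proof}

\begin{lemma}\label{lem:cost}
The output of $\Stab(\cQ,d)$ stabs $\cQ$ and has cost at most
\[
  (1+1/k)^d\cdot\OPT(\cQ)+(2/3)^d\cdot\Phi(\cQ).
\]
\end{lemma}

\begin{proof}
We use induction on $d$. If $d=0$ or $\cQ=\emptyset$, the top edges stab $\cQ$
and cost at most $|\cQ|\cdot\spn(\cQ)\le\Phi(\cQ)$, as required. Otherwise, by
induction, every cut produces a set that stabs $\cQ$, and the cut of
Lemma~\ref{lem:cut} produces one of cost at most
\[
  c(\cG)+(1+1/k)^{d-1}\bigl(\OPT(\cQ_1)+\OPT(\cQ_2)\bigr)
        +(2/3)^{d-1}\bigl(\Phi(\cQ_1)+\Phi(\cQ_2)\bigr).
\]
By~(a), the first two terms add up to at most $(1+1/k)^d\cdot\OPT(\cQ)$. By~(b),
the third is at most $(2/3)^d\cdot\Phi(\cQ)$.
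\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run $\Stab(\cR,d)$ with $d=\lceil\log_{3/2}(2n^2/\epsilon)\rceil$ and
$k=\lceil 4d/\epsilon\rceil$. We have
$(1+1/k)^d\le e^{\epsilon/4}\le1+\epsilon/2$ and, by~\eqref{eq:span},
\[
  (2/3)^d\cdot\Phi(\cR)\le\frac{\epsilon}{2n^2}\cdot n^2\cdot\spn(\cR)
  \le\frac{\epsilon}{2}\cdot\OPT(\cR).
\]
By Lemma~\ref{lem:cost}, the output is a solution of cost at most
$(1+\epsilon)\cdot\OPT(\cR)$. By Lemma~\ref{lem:time}, the running time is
$n^{O(kd)}=n^{O(\log^2(n/\epsilon)/\epsilon)}$.
\end{proof}

\end{document}
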